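\documentclass[reqno,10pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{Rmk}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sI}{\mathscr{I}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\nrm}[1]{\Vert#1\Vert}

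\begin{document}
\title{Non-uniqueness in H\"older classes for elastodynamics without the null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equations of hyperelastic motion on $\T^d$, $d\geq2$. We construct a continuum of weak solutions $u\in C^{1,\alpha}$ with zero initial data, for every $\alpha<3/28$ if $d=2$ and every $\alpha<1/6$ if $d\geq3$. We also show that the local energy equality does not restore uniqueness in these classes. No null condition is needed. The stored energy is subject to a nondegeneracy condition that holds, for example, for St.~Venant--Kirchhoff and compressible neo-Hookean materials. The proof is a convex integration scheme whose building blocks are superpositions of many weak waves with random phases.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

We consider a homogeneous hyperelastic body of unit density on $\T^d=\R^d/(2\pi\Z)^d$, $d\geq2$. Its displacement $u(t,x)\in\R^d$ solves
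\begin{equation}\label{system}
\pa_{tt}u-\dv S(\nb u)=0,\qquad S=DW,
\end{equation}
where $W$ is the stored energy.

\subsection{Basic concepts and notation in nonlinear elasticity}
We regard $W$ as a smooth function of the displacement gradient $G=(\pa_ju_i)$ near $G=0$. Subtracting an affine function, we assume $W(0)=0$ and $S(0)=0$. We write $D=(\pa_t,\nb)$ for the space-time gradient and $\Div$ for the space-time divergence. The acoustic tensor and the energy current are
\[
\cA(G,k)g=\big(DS(G)[g\otimes k]\big)k,\qquad J(v,G)=\Big(\tfrac12|v|^2+W(G),\,-S(G)^{\top}v\Big).
\]
Every smooth function $u$ satisfies
\begin{equation}\label{energy identity}
\Div J(Du)=\pa_tu\cdot\big(\pa_{tt}u-\dv S(\nb u)\big).
\end{equation}

\begin{df}[Weak solution]
A weak solution is a $C^1$ function that satisfies \eqref{system} in the sense of distributions. It satisfies the local energy equality on an open set if $\Div J(Du)=0$ there in the sense of distributions.
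\end{df}

The local energy equality implies the entropy inequality $\Div J(Du)\leq0$. For polyconvex and strongly quasiconvex energies, an entropy solution agrees with a classical solution that has the same data \cite{DST12,KS19}. Weak solutions in $C^{1,\alpha}$ with $\alpha>1/3$ conserve energy, by the commutator argument of Constantin--E--Titi \cite{CET94}; see \cite{GMS18} for general conservation laws.

Convex integration for fluid equations begins with De Lellis--Sz\'ekelyhidi \cite{DS09,DS13}. It has reached the exponent $1/3$ for the incompressible Euler equations \cite{Isett18,GR24}, for ideal magnetohydrodynamics \cite{GS26} and for the compressible Euler equations \cite{MQ26}. H\"older continuous Euler flows that obey the local energy inequality were constructed in \cite{Isett22,DK22,GK22}. A strongly elliptic elastic body has no waves of zero speed, so the stationary building blocks used for the Euler equations are not available for \eqref{system}.

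The closest earlier work is that of Mao--Qu \cite{MQ25}. They obtain a nonzero $C^1$ solution of \eqref{system} with zero data for a family of two-dimensional isotropic materials. They assume part of the null condition of Sideris \cite{Sid96}, and they explain why their scheme gives no H\"older exponent. In \cite{MQ25L} they treat a model Lam\'e system with a purely quadratic, linearly degenerate nonlinearity, and reach $\alpha<1/30$ for $d=2$ and $\alpha<1/60$ for $d=3$. Chen--Vasseur--Yu \cite{CVY24} construct non-unique continuous solutions of certain $2\times2$ systems in one dimension, assuming that the self-interaction of each wave family is small. None of these three results imposes an entropy inequality.

\subsection{Structure assumptions and the main result}
We make the following assumptions.
\begin{enumerate}
\item[(H1)] $\cA(0,k)$ is positive definite for $k\neq0$.
\item[(H2)] There is a smooth, even, positively $1$-homogeneous function $c:\R^d\setminus\{0\}\to(0,\infty)$ such that $c(k)^2$ is a simple eigenvalue of $\cA(0,k)$ and the Hessian of $c^2$ is positive definite.
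\end{enumerate}
Let $\bp(k)$ be a unit eigenvector for $c(k)^2$, let $\Sigma=\{c=1\}$, and put
\[
Q(\xi)=D^2S(0)[\bp(\xi)\otimes\xi,\bp(\xi)\otimes\xi],\qquad\xi\in\Sigma.
\]
\begin{enumerate}
\item[(H3)] For each $k\neq0$, the set $\{Q(\xi)k:\xi\in\Sigma\}$ is not contained in an affine hyperplane of $\R^d$.
\end{enumerate}
The matrix $Q(\xi)$ is the derivative of the squared wave speed with respect to $G$. So (H3) says that no rank-one strain changes this speed, to first order, by the same factor in all directions. Neither isotropy nor frame indifference is assumed. Set
\[
\alpha_2=\frac3{28},\qquad\alpha_d=\frac16\quad(d\geq3).
\]

\begin{thm}\label{main}
Let $d\geq2$ and assume \textup{(H1)--(H3)}. Let $0<\alpha<\alpha_d$ and $T,\varepsilon>0$. There are weak solutions $u^\varsigma\in C^{1,\alpha}(\R\times\T^d)$ of \eqref{system}, indexed by $\varsigma\in\{0,1\}^{\N}$, with $0<\nrm{u^\varsigma}_{C^{1,\alpha}}\leq\varepsilon$ and the following properties.
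\begin{enumerate}
\item Each $u^\varsigma$ vanishes for $t\notin(0,T)$.
\item Each $u^\varsigma$ satisfies the local energy equality in $(T/4,3T/4)\times\T^d$.
\item All the $u^\varsigma$ coincide for $t\leq T/2$, and no two of them coincide in $(T/2,3T/4)\times\T^d$.
\end{enumerate}
\end{thm}

Thus zero data have a continuum of $C^{1,\alpha}$ solutions. Moreover, the common data at time $T/2$ have a continuum of $C^{1,\alpha}$ entropy solutions on $[T/2,3T/4)$.

\begin{Rmk}[Isotropic materials]\label{isotropic}
Let $W$ be isotropic and frame indifferent, with Lam\'e constants satisfying $\mu_*>0$, $\lambda_*+2\mu_*>0$ and $\lambda_*+\mu_*\neq0$. Then \textup{(H1)} and \textup{(H2)} hold with $c(k)=(\lambda_*+2\mu_*)^{1/2}|k|$ and $\bp(k)=k/|k|$. Let $\widehat W$ be the energy as a function of the principal stretches, and let subscripts denote its derivatives at $(1,\dots,1)$. Since $S$ is diagonal on diagonal matrices and commutes with rotations,
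\[
Q(\xi)=|\xi|^2\big(\widehat W_{112}\Id+(\widehat W_{111}-\widehat W_{112})\,\bp\otimes\bp\big).
\]
The vectors $(\bp\cdot k)\bp$ fill a sphere. Hence \textup{(H3)} is equivalent to
\begin{equation}\label{iso}
\widehat W_{111}\neq\widehat W_{112}.
\end{equation}
The difference $\widehat W_{111}-\widehat W_{112}$ equals $2\lambda_*+6\mu_*$ for the St.~Venant--Kirchhoff energy. It equals $-2(\lambda_*+\mu_*)$ for the neo-Hookean energies $\frac{\mu_*}2|\Id+G|^2+H(\det(\Id+G))$. Both satisfy \eqref{iso}.

For the energies of \cite{MQ25}, in the notation of that paper, $\widehat W_{111}=4(3\sigma_{11}+2\sigma_{111})$ and $\widehat W_{112}=2\sigma^*$. The hypothesis there is $\widehat W_{111}=0\neq\widehat W_{112}$, which is a special case of \eqref{iso}. So Theorem~\ref{main} contains the main theorem of \cite{MQ25}.
\end{Rmk}

The next statement is a standard consequence of \cite{CET94,GMS18}. We recall its proof in Section~\ref{sec:proof}.

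\begin{pp}\label{rigidity}
Assume \textup{(H1)} and $\alpha>1/3$. A weak solution in $C^{1,\alpha}([0,T]\times\T^d)$ with zero initial data vanishes identically.
\end{pp}

\begin{Rmk}
The optimal statement would be Theorem~\ref{main} for all $\alpha<1/3$. We neither prove nor disprove it, and the range $\alpha_d\leq\alpha\leq1/3$ remains open. Some nondegeneracy is necessary, since \eqref{system} is linear when $W$ is quadratic. We do not claim that \textup{(H3)} is the weakest possible condition.
\end{Rmk}

\subsection{Difficulties and strategies}
A wave of amplitude $a$ produces a mean stress of size $a^2$, which is used to cancel the Reynolds error. It also produces a second harmonic of size $a^2$. This harmonic is characteristic, so it cannot be removed by a corrector. The null condition makes its coefficient vanish at $G=0$, but in general not at nearby states. It therefore gains only a constant factor, and not a power of $a$.

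We distribute the stress over $N$ waves of amplitude $aN^{-1/2}$ that travel in different directions and have independent random phases. The mean stresses add up to $a^2$. The second harmonics are orthogonal, so their sum has size $a^2N^{-1/2}$. This gain requires no structural cancellation.

The price is that neighbouring waves are almost resonant. Take the directions $\theta$-separated in a set of dimension $m=\min\{d-1,2\}$, so that $N\approx\theta^{-m}$. Two waves at angle $\rho$ miss resonance by $\rho^2$. We remove the interactions by correctors of arbitrarily high order, indexed by binary trees. The expansion parameter is $a\theta^{m/2-2}$. The remaining error $a^2\theta^{m/2}$ can therefore be almost as small as $a^{7/3}$ for $d=2$, and almost as small as $a^3$ for $d\geq3$. Modulating the waves at the old frequency $\lambda_q$ gives a second error $a\lambda_q/\lambda_{q+1}$. If $\lambda_{q+1}=\lambda_q^b$, these two errors allow
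\[
\alpha<\frac{b-1}{b(2b-1)},\qquad b<\frac76\ \ (d=2),\qquad b<\frac32\ \ (d\geq3).
\]

Several ingredients are borrowed. Eikonal phases and multiphase expansions come from geometric optics \cite{Lax57,HMR86}. Random phases and tree expansions come from wave turbulence \cite{ZS70,DH23}. A second-order corrector is used within convex integration in \cite{CVY24}. Absorbing lower-order mean terms into the amplitudes goes back to K\"all\'en \cite{Kal78}. Carrying a separate error for the energy law follows \cite{Isett22,DK22,GK22}. The relaxation of \eqref{system}, and the use of mean stresses of longitudinal waves, follow \cite{MQ25,MQ25L}.

\subsection{Organization of the paper}
Section~\ref{sec:outline} fixes the parameters and states the inductive proposition. Section~\ref{sec:moll} regularizes the approximate solution. Section~\ref{sec:pert} constructs the perturbation, and Section~\ref{sec:errors} estimates the new errors. Section~\ref{sec:proof} completes the proofs. The appendix contains a nonresonance lemma and a moment inequality.

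\section{Outline of the induction scheme}\label{sec:outline}

All solutions below are small, so we may extend $W$ smoothly to all matrices. We write $\nrm{\cdot}_0$ for the supremum norm on $\R\times\T^d$, and
\[
\nrm{f}_{\lambda,L}=\max_{0\leq n\leq L}\lambda^{-n}\nrm{D^nf}_0.
\]
Fix $\xi_*\in\Sigma$. For $G$ near $0$ and $k$ near $\xi_*$, let $c(G,k)^2$ and $\bp(G,k)$ be the smooth continuations of the eigenvalue and the unit eigenvector in (H2).

The following lemma describes the mean stresses and energy currents that the waves can produce.

\begin{lm}[Geometric lemma]\label{geometric}
Let $0<\gamma<1$ and $\epsilon_0>0$. There are distinct points $\xi^1,\dots,\xi^P\in\Sigma\cap B(\xi_*,\epsilon_0/2)$ with the following property. For $h\in\R^P$ put
\[
\Lambda^Sh=\sum_jh_jQ(\xi^j),\qquad\Lambda^Jh=2\sum_jh_j\big(1,\nb c(\xi^j)\big),\qquad\Lambda=(\Lambda^S,\Lambda^J).
\]
There is a bounded linear operator $\cK:C^\gamma(\T^d;\R^{d\times d}\times\R^{1+d})\to C^\gamma(\T^d;\R^P)$, commuting with translations, such that $h=\cK(F,f)$ satisfies $\dv\Lambda^Sh=\dv F$ and $\Lambda^Jh=f$.
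\end{lm}

\begin{proof}
Fix a unit vector $k$. Suppose that $y\cdot Q(\xi)k+y_0+y'\cdot\nb c(\xi)=0$ on $\Sigma\cap B(\xi_*,\epsilon_0/2)$. The eigenvalue is simple, so $c$ and $Q$ are real analytic. Since $\Sigma$ is connected, the identity holds on all of $\Sigma$. Now $Q$ is even and $\nb c$ is odd, so $y'\cdot\nb c\equiv0$ and $y\cdot Qk+y_0\equiv0$. The normals of $\Sigma$ take all directions, which gives $y'=0$. Then (H3) gives $y=0$ and $y_0=0$.

Thus the vectors $(Q(\xi)k,1,\nb c(\xi))$ with $\xi\in\Sigma\cap B(\xi_*,\epsilon_0/2)$ span $\R^{2d+1}$. By compactness in $k$, finitely many points $\xi^j$ suffice for all $k$. So the map $\Lambda_kh=((\Lambda^Sh)k/|k|,\Lambda^Jh)$ is onto for every $k\neq0$. Define
\[
\widehat h(k)=\Lambda_k^{\top}(\Lambda_k\Lambda_k^{\top})^{-1}\big(\widehat F(k)k/|k|,\widehat f(k)\big),\qquad k\in\Z^d\setminus\{0\},
\]
and let $\widehat h(0)$ be the image of $\widehat f(0)$ under a fixed right inverse of $\Lambda^J$. This multiplier is real, even, smooth and homogeneous of degree zero. By Schauder theory it is bounded on $C^\gamma$.
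\end{proof}

We now choose the parameters. Let $m=\min\{d-1,2\}$. Since $\alpha<\alpha_d$, there are $b$ and $\beta$ with
\[
1<b<1+\frac{m}{2(4-m)},\qquad\alpha<\beta<\frac{b-1}{b(2b-1)}.
\]
Taking $\tau$ slightly larger than $4(b-1)/m$, we have
\begin{equation}\label{tau}
\frac{4(b-1)}m<\tau<\frac2{4-m}\leq1,\qquad\beta\Big(1+\frac{m\tau}2\Big)<1-\frac1b.
\end{equation}
For a small $\gamma>0$ and a large $\lambda_0$, set
\[
\lambda_q=\lambda_0^{b^q},\qquad\delta_q=\lambda_q^{-2\beta},\qquad\ell_q=\lambda_q^{-1-\gamma}.
\]
In the passage from stage $q$ to stage $q+1$ we abbreviate
\[
\lambda=\lambda_{q+1},\quad\ell=\ell_q,\quad a=\delta_{q+1}^{1/2},\quad\theta=a^\tau,\quad s=a\theta^{m/2},\quad\kappa=s\theta^{-2}.
\]
Here $a$ is the total amplitude, $s$ is the amplitude of one wave, and $as$ will be the size of the new error. All these quantities are powers of $\lambda$. By \eqref{tau}, we can fix $\gamma<\min\{\alpha,(\beta-\alpha)/6\}$ so small that
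\begin{equation}\label{parameters}
as\leq\delta_{q+2}\lambda^{-8\gamma},\qquad\frac1{\lambda\ell}\leq s,\qquad\kappa\leq\lambda^{-2\gamma},\qquad\frac a\theta\leq\lambda^{-\gamma}.
\end{equation}
Note that $\lambda^{-1}\leq a^3\leq as$. Fix integers $M\geq1+1/(2\gamma)$ and $L\geq4b/\gamma$. Then $\kappa^{M-1}\leq\lambda^{-1}$ and $\lambda_q^{-\gamma L}\leq\lambda^{-4}$.

Next, take $K$ and $\epsilon_0$ from Lemma~\ref{nonresonance}, and take $\xi^j$ and $\cK$ from Lemma~\ref{geometric}. A small radius $\rho_0$ is chosen after these, in Lemma~\ref{amplitudes}. The number $\lambda_0$ is chosen last.

Implicit constants may depend on $W$, $T$, the order of differentiation and the parameters chosen before $\lambda_0$. They do not depend on $\lambda_0$, on $q$ or on the approximate solution. The symbol $o(1)$ denotes a quantity that tends to zero as $\lambda_0\to\infty$, with the same uniformity.

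Put $t_q=10\sum_{j<q}\ell_j$. We take $\lambda_0$ so large that $t_q\leq T/16$ for all $q$, and we let
\[
\Theta_q^+=[T/8-t_q,7T/8+t_q],\qquad\Theta_q^-=(T/8+t_q,7T/8-t_q).
\]

\begin{df}
An approximate solution at stage $q$ is a smooth triple $(u_q,R_q,\varphi_q)$, with values in $\R^d\times\R^{d\times d}\times\R^{1+d}$, that vanishes for $t\notin\Theta_q^+$ and satisfies
\begin{align}
\pa_{tt}u_q-\dv S(\nb u_q)&=\dv R_q&&\text{in }\R\times\T^d,\label{approx 1}\\
\Div J(Du_q)&=\Div\varphi_q&&\text{in }\Theta_q^-\times\T^d.\label{approx 2}
\end{align}
\end{df}

The matrix $R_q$ need not be symmetric. The inductive estimates are
\begin{align}
\nrm{Du_q}_{C^\alpha}&\leq\lambda_0^{-\gamma},\label{ind 1}\\
\nrm{D^{n+1}u_q}_0&\leq\delta_q^{1/2}\lambda_q^{n+2\gamma},\qquad1\leq n\leq L,\label{ind 2}\\
\nrm{(R_q,\varphi_q)}_{\lambda_q,L}&\leq\delta_{q+1}\lambda_q^{-3\gamma}.\label{ind 3}
\end{align}

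\begin{pp}[Inductive proposition]\label{inductive}
Let $\lambda_0$ be sufficiently large. For each $q$ there is a finite set $\Xi$ with the following property. Let $(u_q,R_q,\varphi_q)$ be an approximate solution satisfying \eqref{ind 1}--\eqref{ind 3}. For every $\vartheta\in\T^\Xi$ outside a set of normalized measure at most $\lambda_{q+1}^{-1}$, the construction below gives an approximate solution at stage $q+1$. It satisfies \eqref{ind 2} and \eqref{ind 3} at stage $q+1$ with the right-hand sides halved, and
\begin{equation}\label{increment}
\nrm{u_{q+1}-u_q}_0\leq\lambda_{q+1}^{-1},\qquad\nrm{Du_{q+1}-Du_q}_{C^\alpha}\leq\lambda_{q+1}^{-\gamma}.
\end{equation}
If two given triples agree for $t\leq t_*$ and the same $\vartheta$ is used for both, then the new triples agree for $t\leq t_*-10\ell_q$.
\end{pp}

\section{Mollification and cutoffs}\label{sec:moll}

Fix $\eta\in C_c^\infty(\R^{1+d})$, supported in the unit ball, with integral one and with vanishing moments of orders $1,\dots,L-1$. Let $\eta_\ell=\ell^{-1-d}\eta(\cdot/\ell)$ and put
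\[
(u_\ell,R_\ell,\varphi_\ell)=\eta_\ell*(u_q,R_q,\varphi_q),\qquad U=(v,G)=Du_\ell.
\]
We regard both $S$ and $J$ as functions of $(v,G)$. For $F\in\{S,J\}$ let $F^{\rm com}=\eta_\ell*F(Du_q)-F(U)$. Then
\begin{equation}\label{mollified}
\pa_{tt}u_\ell-\dv S(G)=\dv(R_\ell+S^{\rm com}),\qquad\Div\big(J(U)+J^{\rm com}-\varphi_\ell\big)=0.
\end{equation}
The second identity holds for times in $\Theta_q^-$ at distance more than $\ell$ from its endpoints.

\begin{lm}\label{mollification}
Let $\epsilon_q=\delta_q^{1/2}\lambda_q^\gamma$, so that $\epsilon_q\ell^{-\gamma}=o(1)$. For all $n\geq0$,
\begin{gather}
\nrm{U}_{C^\alpha}\lesssim\lambda_0^{-\gamma},\qquad\nrm{D^{n+1}U}_0\lesssim\epsilon_q\ell^{-n-1},\qquad\nrm{D^n(R_\ell,\varphi_\ell)}_0\lesssim a^2\lambda_q^{-3\gamma}\ell^{-n},\label{moll 1}\\
\nrm{u_\ell-u_q}_0+\nrm{U-Du_q}_{C^\alpha}+\nrm{(S^{\rm com},J^{\rm com})}_{\lambda,L}\lesssim\lambda^{-2}.\label{moll 2}
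\end{gather}
\end{lm}

\begin{proof}
The bounds \eqref{moll 1} follow from \eqref{ind 1}--\eqref{ind 3} by letting derivatives fall on the kernel. Each of the functions $f=u_q,\,Du_q,\,F(Du_q)$ satisfies $\nrm{D^Lf}_0\lesssim\lambda_q^L$. Hence $\nrm{f-\eta_\ell*f}_0\lesssim(\ell\lambda_q)^L\leq\lambda^{-4}$, and so $\nrm{F^{\rm com}}_0\lesssim\lambda^{-4}$. We also have $\nrm{D^{2L}F^{\rm com}}_0\lesssim\ell^{-2L}$ and $\nrm{D(U-Du_q)}_0\lesssim\lambda_q$. Interpolation gives \eqref{moll 2}.
\end{proof}

Only cutoffs in time are needed. Let $\chi(t)$ equal $1$ on the $\ell$-neighbourhood of $\Theta_q^+$ and vanish outside its $3\ell$-neighbourhood. Choose $\psi_0(t),\psi_1(t)$ with $\psi_0^2+\psi_1^2=1$, such that $\psi_\iota$ is supported where $|t-j\ell|\leq3\ell/4$ for some integer $j\equiv\iota\pmod2$. The $n$-th derivatives of these three functions can be taken to be $O(\ell^{-n})$.

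\section{Definition of the perturbation}\label{sec:pert}

\subsection{Directions and phases}
Let $0<\rho_0<\epsilon_0/4$. For $1\leq j\leq P$ and $\iota\in\{0,1\}$, fix pairwise disjoint, closed, smooth $m$-dimensional discs in $\Sigma\cap B(\xi^j,\rho_0)$. They do not depend on $q$. In each disc choose the same number $N\approx\theta^{-m}$ of points, at mutual distance at least $2\theta$. Move each point by $O(1/\lambda)$ into $\lambda^{-1}\Z^d$. Call the resulting sets $\Xi_{j,\iota}$, and let $\Xi$ be their union. The set $\Xi$ is $\theta$-separated, and
\begin{equation}\label{count}
\#\Xi\lesssim\theta^{-m},\qquad\#(\Xi\cap B(y,\rho))\lesssim(\rho/\theta)^m\quad(\rho\geq\theta),\qquad|c(\xi)-1|\lesssim\lambda^{-1}\quad(\xi\in\Xi).
\end{equation}

For $\xi\in B(\xi_*,\epsilon_0)$ and $l\in\Z$, consider the eikonal equation
\[
\pa_t\phi+c(G,\nb\phi)=0,\qquad\phi(l\ell,x)=\xi\cdot x,\qquad|t-l\ell|<\ell.
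\]
Rescale $(t,x)$ by $\ell$. By \eqref{moll 1}, every derivative of the Hamiltonian that involves $(t,x)$ is then $O(\epsilon_q)$. Along characteristics, the momentum minus $\xi$ is therefore $O(\epsilon_q)$, and so are all its derivatives in time, in the initial point and in $\xi$. The Jacobian of the characteristic map is $\Id+O(\epsilon_q)$. So there is a unique smooth solution, $\phi-\xi\cdot x$ is periodic, and
\begin{equation}\label{eikonal}
|D^n\pa_\xi^{n'}(\nb\phi-\xi)|\lesssim\epsilon_q\ell^{-n},\qquad n,n'\geq0.
\end{equation}
For $\xi\in\Xi_{j,\iota}$, use these solutions with $l\equiv\iota\pmod2$. This defines a phase $\phi_\xi$ on a union of disjoint time intervals that contains the support of $\psi_\iota$. The function $\ee^{\ii\lambda\phi_\xi}$ is periodic in $x$. Write $\zeta_\xi=(\omega_\xi,k_\xi)=D\phi_\xi$.

Wherever two phases are both defined, we have
\begin{equation}\label{differences}
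|k_\xi-k_{\xi'}-(\xi-\xi')|+|\omega_\xi-\omega_{\xi'}|\leq o(1)|\xi-\xi'|,\qquad|D^n(\zeta_\xi-\zeta_{\xi'})|\lesssim\ell^{-n}|\xi-\xi'|.
\end{equation}
Indeed, by \eqref{moll 1} and \eqref{eikonal}, the functions $k_\xi-\xi$ and $\omega_\xi+c(\xi)$ are $o(1)$ together with their $\xi$-gradients. Also $|c(\xi)-c(\xi')|\lesssim\lambda^{-1}=o(1)\theta$. If $\xi$ and $\xi'$ have the same parity $\iota$, apply the mean value theorem in $\xi$. If they do not, use $|\xi-\xi'|\gtrsim1$.

\subsection{Definition of building blocks}
We define a finite set $\sI$ of ordered binary trees. Each tree $I$ has a number of leaves $|I|$, a harmonic number $n_I$, a direction $\xi_I\in\Xi$ and a width $\rho_I$.

\begin{df}\label{trees}
The set $\sI$ is generated by two rules.
\begin{enumerate}
\item Each leaf $I=(\xi,\pm)$, $\xi\in\Xi$, belongs to $\sI$. It has $|I|=1$, $n_I=\pm1$, $\xi_I=\xi$ and $\rho_I=\theta$.
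\item Suppose that $I_1,I_2\in\sI$ satisfy $n_{I_1}n_{I_2}\neq0$, $|I_1|+|I_2|\leq M$ and
\begin{equation}\label{separated}
|\xi_{I_1}-\xi_{I_2}|\geq K\max\{\rho_{I_1},\rho_{I_2}\}.
\end{equation}
Then $I=(I_1,I_2)$ belongs to $\sI$. It has $|I|=|I_1|+|I_2|$, $n_I=n_{I_1}+n_{I_2}$, $\xi_I=\xi_{I_1}$ and $\rho_I=|\xi_{I_1}-\xi_{I_2}|$.
\end{enumerate}
We write $\sI^*=\{I:n_I\neq0\}$ and $\sI^0=\{I:n_I=0\}$.
\end{df}

Since $K\geq8$, induction shows that the directions of the leaves of $I$ are distinct and lie within $2\rho_I$ of $\xi_I$. Let $\nu_I\in\{0,\pm1\}^\Xi$ record the signs of the leaves. Each vector $\nu$ equals $\nu_I$ for a bounded number of trees. For $\vartheta\in\T^\Xi$ put
\[
\Phi_I=\sum_\xi\nu_I(\xi)(\lambda\phi_\xi+\vartheta_\xi),\qquad\zeta_I=(\omega_I,k_I)=\sum_\xi\nu_I(\xi)\zeta_\xi.
\]
These functions are defined where the phases of all the leaves are defined. On that set we define real vectors $\hat g_I$ recursively by $\hat g_{(\xi,\pm)}=\pm\bp(G,k_\xi)$ and
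\begin{equation}\label{recursion}
\big(\omega_I^2\Id-\cA(G,k_I)\big)\hat g_I=\tfrac12D^2S(G)[\hat g_{I_1}\otimes k_{I_1},\hat g_{I_2}\otimes k_{I_2}]\,k_I,\qquad I=(I_1,I_2).
\end{equation}
Put $\hat Y_I=\hat g_I\otimes\zeta_I$. Let $r_I=1$ for $I\in\sI^*$ and $r_I=\rho_I$ for $I\in\sI^0$. Define weights by $\varpi_I=s$ for leaves and, for $I=(I_1,I_2)$, by
\[
\varpi_I=\rho_I^{-2}\varpi_{I_1}\varpi_{I_2}\quad(I\in\sI^*),\qquad\varpi_I=\varpi_{I_1}\varpi_{I_2}\quad(I\in\sI^0).
\]

\begin{lm}\label{blocks}
Equation \eqref{recursion} is uniquely solvable, and
\[
|k_I|\approx r_I,\qquad|D^n\zeta_I|\lesssim r_I\ell^{-n},\qquad|D^n\hat Y_I|\lesssim s^{-|I|}\varpi_I\ell^{-n}.
\]
\end{lm}

\begin{proof}
The case of a leaf follows from \eqref{moll 1} and \eqref{eikonal}. Let $I=(I_1,I_2)$. By \eqref{differences} and \eqref{separated}, Lemma~\ref{nonresonance} applies to the wave vectors of the leaves, with $\rho\approx\rho_I$. This gives solvability and the lower bound on $|k_I|$. The bounds on $\zeta_I$ follow from \eqref{differences}. We claim that
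\begin{equation}\label{resolvent}
\big|D^n\big(\omega_I^2\Id-\cA(G,k_I)\big)^{-1}\big|\lesssim\rho_I^{-2}\ell^{-n}.
\end{equation}

If $n_I=0$, the $n$-th derivatives of the matrix are $O(\rho_I^2\ell^{-n})$ and its inverse is $O(\rho_I^{-2})$. This gives \eqref{resolvent}.

If $n_I\neq0$, the inverse has the form $\Delta^{-1}C_1+C_2$. Here $C_1$ and $C_2$ are smooth functions of $G$ and the wave vectors of the leaves, and
\[
\Delta=n_I\,c(G,k_I/n_I)-\sum_\xi\nu_I(\xi)c(G,k_\xi),\qquad|\Delta|\gtrsim\rho_I^2.
\]
As a function of the vectors $k_\xi$, the quantity $\Delta$ vanishes to second order on the diagonal. It is therefore a quadratic form in the differences $k_\xi-k_{\xi_I}$ with smooth coefficients. By \eqref{differences}, $|D^n\Delta|\lesssim\rho_I^2\ell^{-n}$, and \eqref{resolvent} follows.

Passing from $\hat Y_{I_1},\hat Y_{I_2}$ to $\hat Y_I$ thus costs a factor $r_I^2\rho_I^{-2}$. The last bound follows by induction.
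\end{proof}

\begin{lm}\label{weights}
For $\xi\in\Xi$, $\rho\geq\theta$ and $1\leq l\leq M$,
\begin{equation}\label{local weights}
\sum_{I\in\sI^*:\ |I|=l,\ \xi_I=\xi,\ \rho_I\geq\rho}\varpi_I^2\lesssim s^2\kappa^{2l-2}(\theta/\rho)^{4-m}.
\end{equation}
Consequently,
\begin{equation}\label{global weights}
\sum_{I\in\sI^*,\,|I|=l}\varpi_I^2\lesssim a^2\kappa^{2l-2},\qquad\sum_{I\in\sI^0}\varpi_I^2\lesssim a^4,\qquad\sum_{I\in\sI}r_I^{-2}\varpi_I^2\lesssim a^2.
\end{equation}
\end{lm}

\begin{proof}
The case $l=1$ is immediate. For $l\geq2$, apply the inductive hypothesis with $\rho=\theta$ to both subtrees. By \eqref{count}, the sum in \eqref{local weights} is at most a constant times
\[
s^4\kappa^{2l-4}\sum_{\xi'\in\Xi,\ |\xi'-\xi|\geq\rho}|\xi'-\xi|^{-4}\lesssim s^4\kappa^{2l-4}\theta^{-m}\rho^{m-4}=s^2\kappa^{2l-2}(\theta/\rho)^{4-m}.
\]
Summing over $\xi$ and using $s^2\theta^{-m}=a^2$ gives the first bound in \eqref{global weights}. The second follows from the first and the definition of $\varpi_I$. The third uses $r_I\geq\theta\geq a$.
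\end{proof}

\subsection{Choice of the amplitudes}
For a function $h(t,x)\in\R^P$ with $|h|\leq1/2$, put
\[
A_\xi=aN^{-1/2}\chi\psi_\iota\sqrt{1+h_j}\quad(\xi\in\Xi_{j,\iota}),\qquad g_I=\hat g_I\prod_{\nu_I(\xi)\neq0}A_\xi,
\]
and set $Y_I=g_I\otimes\zeta_I$ and $B_I=g_I\otimes k_I$. These functions are extended by zero in time. The vectors $g_I$ again satisfy \eqref{recursion}. For $F\in\{S,J\}$ define the mean term
\begin{equation}\label{mean}
\overline F=\frac12\sum_{\substack{I,I'\in\sI^*,\ |I|+|I'|\leq M\\ \nu_I+\nu_{I'}=0}}D^2F(U)[Y_I,Y_{I'}].
\end{equation}

\begin{lm}\label{amplitudes}
If $\rho_0$ is small and $\lambda_0$ is large, there is a smooth function $h$, independent of $\vartheta$, such that $|h|\leq1/2$, $\nrm{D^nh}_0\lesssim\ell^{-n}$ and
\begin{equation}\label{cancellation}
\dv\overline S=\dv R_\ell,\qquad\overline J+\varphi_\ell=a^2\chi^2\Lambda^J\mathbf1,
\end{equation}
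where $\mathbf1=(1,\dots,1)$. For this $h$,
\begin{equation}\label{Y bound}
\nrm{D^nY_I}_0\lesssim\varpi_I\ell^{-n}.
\end{equation}
\end{lm}

\begin{proof}
Each term of \eqref{mean} contains the amplitudes only through their squares. Hence
\[
(\overline S,\overline J)=a^2\chi^2\big(\Lambda(\mathbf1+h)+\cN(t,x,h)\big),
\]
where $\cN$ is a polynomial in $h$ of degree at most $M$ with smooth coefficients. We claim that each coefficient $f$ satisfies
\begin{equation}\label{coefficients}
\sup_t\nrm{f(t)}_{C^\gamma(\T^d)}\leq C\rho_0+o(1),\qquad\sup_t\nrm{D^nf(t)}_{C^\gamma(\T^d)}\lesssim\ell^{-n},
\end{equation}
with $C$ independent of $\rho_0$.

The two pairs of leaves with direction $\xi$ contribute $A_\xi^2D^2F(U)[\bp\otimes\zeta_\xi,\bp\otimes\zeta_\xi]$ to \eqref{mean}. Evaluate this quadratic form at $U=0$ and $\zeta=(-1,\xi^j)$. For $F=S$ the value is $Q(\xi^j)$. For $F=J$ it is
\[
\Big(1+\bp\cdot\cA(0,\xi^j)\bp,\ 2\big(DS(0)[\bp\otimes\xi^j]\big)^{\top}\bp\Big)=\big(1+c^2,\nb(c^2)\big)(\xi^j)=2\big(1,\nb c(\xi^j)\big).
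\]
Since $\psi_0^2+\psi_1^2=1$, these values account for $\Lambda(\mathbf1+h)$. Replacing $\xi^j$ by $\xi\in\Xi_{j,\iota}$ changes the value by a constant of size $C\rho_0+o(1)$. Replacing $(0,\xi)$ by $(U,k_\xi)$ changes it by $o(1)$ in $C^\gamma$, by \eqref{moll 1}, \eqref{eikonal} and $\epsilon_q\ell^{-\gamma}=o(1)$. The same estimates give the derivative bounds in \eqref{coefficients} for these terms.

In every other term of \eqref{mean} we have $|I|=|I'|\geq2$, and each $I$ has a bounded number of partners $I'$. By Lemma~\ref{blocks} and \eqref{global weights}, the total contribution of these terms to $\ell^nD^nf$ is $O(\kappa^2\ell^{-\gamma})=o(1)$ in $C^\gamma$. This proves \eqref{coefficients}. By \eqref{moll 1}, the function $a^{-2}(R_\ell,-\varphi_\ell)$ also satisfies \eqref{coefficients}.

At each time, consider the equation
\begin{equation}\label{fixed point}
h=\cK\big(a^{-2}(R_\ell,-\varphi_\ell)-\cN(t,\cdot,h)\big).
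\end{equation}
The space $C^\gamma$ is an algebra, and $\cK$ does not depend on $\rho_0$. Choose $\rho_0$ small and then $\lambda_0$ large. The right-hand side then maps the ball $\nrm{h}_{C^\gamma}\leq1/2$ into its interior, with Lipschitz constant at most $1/2$. Let $h$ be the fixed point.

The translate $h(t,y+\cdot)$ is the fixed point for the translated data. By \eqref{coefficients}, the corresponding map on $C^\gamma$ is smooth in $(t/\ell,y/\ell,h)$, with uniformly bounded derivatives of each order. The implicit function theorem gives $\nrm{D^nh}_0\lesssim\ell^{-n}$.

Now \eqref{cancellation} follows from \eqref{fixed point} and Lemma~\ref{geometric}, because $\chi=1$ on the supports of $R_\ell$ and $\varphi_\ell$. Finally $|D^nA_\xi|\lesssim s\ell^{-n}$, so Lemma~\ref{blocks} gives \eqref{Y bound}.
\end{proof}

\subsection{Definition of the perturbation}
We set
\begin{equation}\label{perturbation}
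V=-\sum_{I\in\sI}\frac{B_I}{\lambda^2|k_I|^2}\,\ee^{\ii\Phi_I},\qquad w=\dv V,\qquad u_{q+1}=u_\ell+w.
\end{equation}
Reversing the signs of all leaves is an involution of $\sI$. It changes the signs of $\Phi_I$, $\zeta_I$ and $g_I$, and it preserves $B_I$. So $V$ is real. It is also smooth and periodic, and its time support lies in that of $\chi$.

\section{Estimates on the new Reynolds error and energy}\label{sec:errors}

\subsection{Random sums}
We give $\T^\Xi$ its normalized Lebesgue measure. Let $f(t,x,\vartheta)$ be smooth, vanish for $t\notin[0,T]$, and be a trigonometric polynomial in $\vartheta$ whose degree is bounded in terms of $M$. We write $f=\cO(B)$ if
\[
\sup_{t,x}\nrm{D^nf(t,x,\cdot)}_{L^2(\T^\Xi)}\lesssim B\lambda^n\qquad\text{for every }n\geq0.
\]

\begin{lm}\label{random}
Let $y_I,y_I'\geq0$, and let the coefficients $f_I$ and $f_{I,I'}$ be independent of $\vartheta$.
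\begin{enumerate}
\item If $f=\cO(B)$ and $f'=\cO(B')$, then $ff'=\cO(BB')$.
\item If $|D^nf_I|\lesssim y_I\lambda^n$, then $\sum f_I\ee^{\ii\Phi_I}=\cO(\nrm{y}_{\ell^2})$.
\item If $|D^nf_{I,I'}|\lesssim y_Iy'_{I'}\lambda^n$, then $\sum f_{I,I'}\ee^{\ii(\Phi_I+\Phi_{I'})}=\cO(\nrm{y}_{\ell^2}\nrm{y'}_{\ell^2})$.
\item If $f=\cO(B)$, then $\nrm{f}_{\lambda,L+1}\leq B\lambda^\gamma$ outside a set of $\vartheta$ of measure $O(\lambda^{-2})$.
\end{enumerate}
\end{lm}

\begin{proof}
Part (1) follows from the Leibniz rule, H\"older's inequality and Lemma~\ref{moments} with $p=4$. Part (2) follows from Parseval's identity, since $|D^n\ee^{\ii\Phi_I}|\lesssim\lambda^n$ and the map $I\mapsto\nu_I$ has bounded multiplicity.

For (3), apply $\lambda^{-n}D^n$ to the sum. Each Fourier coefficient in $\vartheta$ of the result is bounded by a constant times the same coefficient of
\[
\Big(\sum y_I\ee^{\ii\nu_I\cdot\vartheta}\Big)\Big(\sum y'_I\ee^{\ii\nu_I\cdot\vartheta}\Big).
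\]
Now use Parseval's identity and Lemma~\ref{moments} as in (1) and (2).

For (4), take $p>d+1$. Sobolev's inequality at scale $1/\lambda$ gives
\[
\nrm{f}_{\lambda,L+1}^p\lesssim\lambda^{d+1}\sum_{n\leq L+2}\lambda^{-np}\nrm{D^nf}^p_{L^p(\R\times\T^d)}.
\]
By Lemma~\ref{moments}, the average of the right-hand side over $\vartheta$ is $O(\lambda^{d+1}B^p)$. Apply Markov's inequality with $\gamma p\geq d+3$.
\end{proof}

Put $Y=\sum_IY_I\ee^{\ii\Phi_I}$. Differentiate the term $I$ of \eqref{perturbation} twice. Apart from the term in which both derivatives produce a factor $\lambda\zeta_I$, the resulting coefficients are $O(\varpi_I/(\lambda\ell r_I))$. Their derivatives cost powers of $\ell^{-1}$. Here we have used Lemma~\ref{blocks}, \eqref{Y bound} and $\lambda\ell r_I\geq\theta/s\geq1$. By \eqref{global weights}, Lemma~\ref{random} and $(\lambda\ell)^{-1}\leq s$, we obtain
\begin{gather}
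w=\cO(a/\lambda),\qquad Y=\cO(a),\qquad Dw=Y+\cO(as),\label{w estimates}\\
\pa_{tt}V=\sum_I\frac{\omega_I^2}{|k_I|^2}B_I\ee^{\ii\Phi_I}+E^V,\qquad E^V=\cO(as).\label{V estimate}
\end{gather}

\subsection{The quadratic interactions}
The next lemma is the main estimate. It is the step that replaces the null condition. For $F\in\{S,J\}$ put
\[
F_I=DF(U)[Y_I]+\tfrac12D^2F(U)[Y_{I_1},Y_{I_2}],
\]
where the second term is omitted if $I$ is a leaf. Then $|D^nF_I|\lesssim\varpi_I\ell^{-n}$. Let $F^{(3)}$ be the remainder in the second-order Taylor expansion of $F(U+Dw)$ about $U$.

\begin{lm}\label{quadratic}
For $F\in\{S,J\}$,
\[
F(U+Dw)-F(U)=\sum_{I\in\sI}F_I\ee^{\ii\Phi_I}+\overline F+E^F+F^{(3)},\qquad E^F=\cO(as\log\lambda).
\]
\end{lm}

\begin{proof}
By \eqref{w estimates}, replacing $Dw$ by $Y$ in the linear and quadratic terms costs $\cO(as)$. It remains to examine
\[
\frac12\sum_{I,I'\in\sI}D^2F(U)[Y_I,Y_{I'}]\,\ee^{\ii(\Phi_I+\Phi_{I'})}.
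\]
We use Lemma~\ref{random}(3) and \eqref{global weights}. The pairs with a member in $\sI^0$ contribute $\cO(a^3)$. The pairs in $\sI^*\times\sI^*$ with $|I|+|I'|>M$ contribute $\cO(a^2\kappa^{M-1})$. Both contributions are $\cO(as)$.

Among the remaining pairs, those that satisfy \eqref{separated} are exactly the elements of $\sI$ that are not leaves. They give the quadratic parts of the $F_I$. Those with $\nu_I+\nu_{I'}=0$ do not satisfy \eqref{separated}, and they give $\overline F$. We are left with the pairs for which
\begin{equation}\label{close}
|\xi_I-\xi_{I'}|<K\max\{\rho_I,\rho_{I'}\},\qquad\nu_I+\nu_{I'}\neq0.
\end{equation}

Fix $\rho=2^l\theta\lesssim1$, and tile $\R^d$ by cubes $\mathsf Q$ of side $\rho$. Let $X_{\mathsf Q}$ be the sum over the pairs in \eqref{close} with $\xi_I\in\mathsf Q$ and $\rho\leq\max\{\rho_I,\rho_{I'}\}<2\rho$. All directions that occur in $X_{\mathsf Q}$ lie in a concentric cube $\mathsf Q^*$ of side $CK\rho$. Let $N_{\mathsf Q}=\#(\Xi\cap\mathsf Q^*)$. In each pair, one of the two trees has width at least $\rho$. So Lemma~\ref{random}(3) and \eqref{local weights} give
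\[
X_{\mathsf Q}=\cO\big(N_{\mathsf Q}\,s^2(\theta/\rho)^{2-m/2}\big).
\]
The function $D^nX_{\mathsf Q}$ has mean zero in $\vartheta$ and depends only on the $\vartheta_\xi$ with $\xi\in\mathsf Q^*$. Hence it is orthogonal in $L^2(\T^\Xi)$ to all but a bounded number of the functions $D^nX_{\mathsf Q'}$. By \eqref{count}, $\sum N_{\mathsf Q}^2\lesssim(\rho/\theta)^m\theta^{-m}$. Therefore
\[
\sum_{\mathsf Q}X_{\mathsf Q}=\cO\big(s^2\theta^{-m/2}(\rho/\theta)^{m-2}\big)=\cO(as),
\]
because $s\theta^{-m/2}=a$ and $m\leq2$. There are $O(\log\lambda)$ values of $\rho$.
\end{proof}

\subsection{Definition and estimate of the new Reynolds error}
Put $Z_I=\omega_I^2|k_I|^{-2}B_I-S_I$. Since $w=\dv V$, we can combine \eqref{mollified}, \eqref{cancellation}, \eqref{V estimate} and Lemma~\ref{quadratic} to get
\[
\pa_{tt}u_{q+1}-\dv S(\nb u_{q+1})=\dv\Big(\sum_IZ_I\ee^{\ii\Phi_I}+S^{\rm com}+E^V-E^S-S^{(3)}\Big).
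\]
We have $Z_Ik_I=0$. For a leaf this is the eikonal equation, and for any other tree it is \eqref{recursion}. Define
\[
\Omega^I_{ijl}=\frac{(Z_I)_{ij}(k_I)_l-(Z_I)_{il}(k_I)_j}{\ii\lambda|k_I|^2},\qquad R^{\rm osc}_{ij}=-\sum_I\sum_l(\pa_l\Omega^I_{ijl})\,\ee^{\ii\Phi_I}.
\]
Then
\[
\sum_I\sum_l\pa_l\big(\Omega^I_{ijl}\ee^{\ii\Phi_I}\big)=\sum_I(Z_I)_{ij}\ee^{\ii\Phi_I}-R^{\rm osc}_{ij}.
\]
The left-hand side is divergence free in $j$, because $\Omega^I_{ijl}$ is antisymmetric in $(j,l)$. Hence \eqref{approx 1} holds at stage $q+1$ with the real matrix
\begin{equation}\label{new R}
R_{q+1}=R^{\rm osc}+S^{\rm com}+E^V-E^S-S^{(3)}.
\end{equation}
Since $|D^n\pa_l\Omega^I|\lesssim\varpi_I(\lambda\ell r_I)^{-1}\ell^{-n}$, we have $R^{\rm osc}=\cO(as)$.

We now apply Lemma~\ref{random}(4) to the six functions $w$, $Dw$, $E^V$, $E^S$, $E^J$ and $R^{\rm osc}$. This excludes a set of $\vartheta$ of measure at most $\lambda^{-1}$. From now on, $\vartheta$ lies outside this set. Then
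\begin{equation}\label{w sup}
\nrm{w}_0\leq a\lambda^{\gamma-1},\qquad\nrm{Dw}_{\lambda,L+1}\leq a\lambda^\gamma.
\end{equation}
The integral form of the Taylor remainder gives $\nrm{F^{(3)}}_{\lambda,L}\lesssim a^3\lambda^{3\gamma}\leq as\lambda^{3\gamma}$. Together with \eqref{moll 2}, this yields
\begin{equation}\label{R estimate}
\nrm{R_{q+1}}_{\lambda,L}+\nrm{E^J+J^{(3)}-J^{\rm com}}_{\lambda,L}\lesssim as\lambda^{3\gamma}.
\end{equation}
Since $\ell^{-1}\leq a\lambda$, we also obtain from \eqref{moll 1} and \eqref{w sup} that
\begin{equation}\label{second derivative}
\nrm{D^2u_{q+1}}_{\lambda,L}\lesssim a\lambda^{1+\gamma}.
\end{equation}

\subsection{Estimate on energy}
We have two expressions for $\Div J(Du_{q+1})$. We use the first at frequencies below $a\lambda$, and the second at frequencies above $a\lambda$.

For the first expression, put
\[
H=J(Du_{q+1})-J(U)-J^{\rm com}+\varphi_\ell-a^2\chi^2\Lambda^J\mathbf1.
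\]
By \eqref{mollified}, $\Div H=\Div J(Du_{q+1})$ for times within $2\ell$ of $\Theta_{q+1}^-$, since $\chi=1$ there. By Lemma~\ref{quadratic} and \eqref{cancellation},
\[
H=\sum_IJ_I\ee^{\ii\Phi_I}+E^J+J^{(3)}-J^{\rm com}.
\]
Let $\ell'=(a\lambda)^{-1}\leq\ell$. In the convolution $D^n\eta_{\ell'}*(J_I\ee^{\ii\Phi_I})$, integrate by parts repeatedly with the operator $(\ii\lambda|k_I|^2)^{-1}k_I\cdot\nb$. By Lemma~\ref{blocks}, each integration gains a factor $(\lambda r_I\ell')^{-1}\leq a/\theta\leq\lambda^{-\gamma}$. There are $O(\lambda^M)$ trees, so the total contribution of these terms is $O(\lambda^{-2})$. With \eqref{R estimate} we get
\begin{equation}\label{low}
\nrm{\eta_{\ell'}*H}_{\lambda,L}\lesssim as\lambda^{3\gamma}.
\end{equation}

The second expression comes from \eqref{energy identity}:
\[
\Div J(Du_{q+1})=\Div H'-R_{q+1}:\nb\pa_tu_{q+1},\qquad H'=\big(0,R_{q+1}^{\top}\pa_tu_{q+1}\big).
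\]
For a scalar function $f$ and $z=(t,x)$, define
\[
\mathcal Bf(z)=\int_{\R^{1+d}}\int_0^1y\,\eta_{\ell'}(y)f(z-\sigma y)\rd\sigma\rd y.
\]
Then $\Div\mathcal Bf=f-\eta_{\ell'}*f$ and $\nrm{\mathcal Bf}_{\lambda,L}\lesssim\ell'\nrm{f}_{\lambda,L}$. We set
\begin{equation}\label{new phi}
\varphi_{q+1}=\eta_{\ell'}*H+H'-\eta_{\ell'}*H'-\mathcal B\big(R_{q+1}:\nb\pa_tu_{q+1}\big).
\end{equation}
On $\Theta_{q+1}^-\times\T^d$, the divergence of the first term is $\eta_{\ell'}*\Div J(Du_{q+1})$. The divergence of the other terms is $\Div J(Du_{q+1})-\eta_{\ell'}*\Div J(Du_{q+1})$. So \eqref{approx 2} holds at stage $q+1$. By \eqref{R estimate}, \eqref{second derivative} and \eqref{low},
\begin{equation}\label{phi estimate}
\nrm{\varphi_{q+1}}_{\lambda,L}\lesssim as\lambda^{3\gamma}\big(1+\ell'a\lambda^{1+\gamma}\big)\lesssim as\lambda^{4\gamma}.
\end{equation}

\section{Proof of the main theorem}\label{sec:proof}

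\subsection{Proof of Proposition \ref{inductive}}
Define the new triple by \eqref{perturbation}, \eqref{new R} and \eqref{new phi}. We have already verified \eqref{approx 1} and \eqref{approx 2}. The triple vanishes outside the $4\ell$-neighbourhood of $\Theta_q^+$, and hence outside $\Theta_{q+1}^+$.

By \eqref{R estimate}, \eqref{phi estimate} and \eqref{parameters},
\[
\nrm{(R_{q+1},\varphi_{q+1})}_{\lambda,L}\lesssim\delta_{q+2}\lambda^{-4\gamma}.
\]
This bound and \eqref{second derivative} are each better than required by a factor $\lambda^{-\gamma}$. For large $\lambda_0$ they give \eqref{ind 3} and \eqref{ind 2} with halved right-hand sides. By \eqref{w sup}, $\nrm{Dw}_{C^\alpha}\lesssim\lambda^{\alpha-\beta+\gamma}\leq\lambda^{-2\gamma}$. Together with \eqref{moll 2} and \eqref{w sup}, this proves \eqref{increment}.

The set $\Xi$ and the cutoffs do not depend on the given triple. Equation \eqref{fixed point} is solved at each fixed time. The two mollifications and the eikonal equation each use data at a time distance of at most $2\ell$. This proves the last assertion. \qed

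\subsection{Proof of Proposition \ref{rigidity}}
Let $u_\ell$ be a mollification of $u$ in space, with a nonnegative kernel, and let $S(\nb u)_\ell$ be the corresponding mollification of $S(\nb u)$. Then
\[
\frac{\mathrm d}{\mathrm dt}\int_{\T^d}\Big(\tfrac12|\pa_tu_\ell|^2+W(\nb u_\ell)\Big)\rd x=\int_{\T^d}\big(S(\nb u_\ell)-S(\nb u)_\ell\big):\nb\pa_tu_\ell\rd x=O(\ell^{2\alpha}\ell^{\alpha-1}).
\]
Letting $\ell\to0$ shows that the energy is constant, and hence zero. By (H1) and Plancherel's theorem, there are $c_1,C>0$ such that
\begin{equation}\label{coercive}
\int_{\T^d}W(\nb u)\rd x\geq\big(c_1-C\nrm{\nb u}_{L^\infty}\big)\nrm{\nb u}_{L^2}^2
\end{equation}
whenever $\nb u$ is small. So $Du(t)=0$ at every time at which $\nb u(t)$ is small. By continuity, the set of times with $Du(t)=0$ is both open and closed. Hence $u\equiv0$. \qed

\subsection{Proof of Theorem \ref{main}}
Fix a nonzero smooth function $\bar u=\dv\bar V$, where $\bar V$ is supported in $(5T/8,3T/4)\times\T^d$. Put $z_q=\delta_{q+1}\lambda_q^{-4\gamma}$. We construct approximate solutions at stage $q$, indexed by $(\varsigma_0,\dots,\varsigma_{q-1})$, that satisfy \eqref{ind 2} and \eqref{ind 3} with halved right-hand sides. At stage $0$ we take $(0,0,0)$.

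Given such a triple $(u,R,\varphi)$ at stage $q$, and given $\varsigma_q\in\{0,1\}$, let $z=\varsigma_qz_q$ and put
\[
\tilde u=u+z\bar u,\qquad\tilde R=R+z\,\pa_{tt}\bar V-S(\nb\tilde u)+S(\nb u),\qquad\tilde\varphi=\varphi+J(D\tilde u)-J(Du).
\]
This is again an approximate solution at stage $q$. The changes in $Du$, $R$ and $\varphi$ are $O(z_q)$ in the norm $\nrm{\cdot}_{\lambda_q,L}$, so \eqref{ind 2} and \eqref{ind 3} hold. By \eqref{increment} at the earlier stages,
\[
\nrm{D\tilde u}_{C^\alpha}\leq\sum_{j\geq0}\big(Cz_j+\lambda_{j+1}^{-\gamma}\big)\leq\lambda_0^{-\gamma}
\]
for large $\lambda_0$. So \eqref{ind 1} holds as well. There are $2^{q+1}$ triples $(\tilde u,\tilde R,\tilde\varphi)$, and $2^{q+1}\lambda_{q+1}^{-1}<1$. Hence a single $\vartheta$ is admissible in Proposition~\ref{inductive} for all of them. We use this $\vartheta$ to pass to stage $q+1$.

For each $\varsigma\in\{0,1\}^\N$, the resulting sequence converges in $C^{1,\alpha}$ to a function $u^\varsigma$. Its norm is $O(\lambda_0^{-\gamma})$, which is at most $\varepsilon$ for large $\lambda_0$. Since $R_q$ and $\varphi_q$ tend to zero uniformly, we can pass to the limit in \eqref{approx 1} and \eqref{approx 2}. As $t_q\leq T/16$, the function $u^\varsigma$ is a weak solution with properties (1) and (2).

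By the last assertion of Proposition~\ref{inductive}, all triples at stage $q$ agree for $t\leq5T/8-t_q$. So all the limits agree for $t\leq T/2$. Suppose that $\varsigma$ and $\varsigma'$ first differ at the index $q$. Then \eqref{increment} gives
\[
\nrm{u^\varsigma-u^{\varsigma'}-(\varsigma_q-\varsigma_q')z_q\bar u}_0\lesssim\sum_{j\geq q}\big(\lambda_{j+1}^{-1}+z_{j+1}\big)=o(1)z_q.
\]
For large $\lambda_0$, the two solutions therefore differ at a point where $|\bar u|$ is maximal. This proves (3).

Finally, suppose that some $u^\varsigma$ is zero. Then all the solutions have zero data at time $T/2$. By (2) and \eqref{coercive}, they all vanish on $[T/2,3T/4)$, which contradicts (3). \qed

\appendix
\section{Some technical lemmas}

\begin{lm}\label{nonresonance}
Assume \textup{(H1)} and \textup{(H2)}, and fix $M$ and $\xi_*\in\Sigma$. There are $K\geq8$ and $\epsilon_0,c_0>0$ with the following property. Let $|G|\leq\epsilon_0$ and $2\leq l\leq M$. For $1\leq j\leq l$, let $k_j\in B(\xi_*,\epsilon_0)$, $\sigma_j=\pm1$ and $\omega_j=-c(G,k_j)$. Split the indices into two sets $X_1\ni1$ and $X_2\ni2$, and put $\rho=|k_1-k_2|$. Suppose that $\rho>0$, that $|\omega_1-\omega_2|\leq\epsilon_0\rho$, and that for $\iota=1,2$,
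\[
n_\iota:=\sum_{j\in X_\iota}\sigma_j\neq0,\qquad|k_j-k_\iota|\leq4\rho/K\quad(j\in X_\iota).
\]
Put $n=n_1+n_2$ and $(\omega,k)=\sum_j\sigma_j(\omega_j,k_j)$.
\begin{enumerate}
\item If $n=0$, then $|k|\geq\rho/2$ and $\cA(G,k)-\omega^2\Id\geq c_0\rho^2\Id$.
\item If $n\neq0$, then $|k|\geq c_0$ and
\[
|\omega+nc(G,k/n)|\geq c_0\rho^2,\qquad|\omega-nc(G,k/n)|\geq c_0.
\]
Moreover, the eigenvalues of $\cA(G,k)$ other than $n^2c(G,k/n)^2$ are at distance at least $c_0$ from $\omega^2$.
\end{enumerate}
\end{lm}

\begin{proof}
In this proof, constants depend only on $W$ and $M$. If $n=0$, then $k=n_1(k_1-k_2)+O(\rho/K)$ and $\omega=O((\epsilon_0+1/K)\rho)$. Part (1) follows from (H1) when $K$ is large and $\epsilon_0$ is small.

If $n\neq0$, then $(\omega,k)/n=(-1,\xi_*)+O(\epsilon_0)$. Since the eigenvalue is simple, this gives every assertion in (2) except the lower bound on $\Delta=\omega+nc(G,k/n)$. Put $y_j=k_j-k_1$ and $\bar y=n^{-1}\sum\sigma_jy_j$. Let $\mathsf H$ be the Hessian of $c(G,\cdot)$ at $k_1$. In the Taylor expansion of
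\[
\Delta=nc(G,k_1+\bar y)-\sum_j\sigma_jc(G,k_1+y_j),
\]
the constant and linear terms cancel. Hence
\[
\Delta=\frac n2\mathsf H[\bar y,\bar y]-\frac12\sum_j\sigma_j\mathsf H[y_j,y_j]+O(\rho^3)=-\frac{n_1n_2}{2n}\mathsf H[y_2,y_2]+O(\rho^2/K+\rho^3).
\]
Since $\rho\leq2\epsilon_0$, we have $\nb_kc(G,k_1)\cdot y_2=\omega_1-\omega_2+O(\rho^2)=O(\epsilon_0\rho)$. The Hessian of $c^2$ is $2c\mathsf H+2\nb_kc\otimes\nb_kc$. So (H2) gives $\mathsf H[y_2,y_2]\gtrsim\rho^2$ for small $\epsilon_0$. Taking $K$ large and $\epsilon_0$ small, we obtain $|\Delta|\geq c_0\rho^2$.
\end{proof}

\begin{lm}\label{moments}
Let $f=\sum_\nu f_\nu\ee^{\ii\nu\cdot\vartheta}$ be a trigonometric polynomial on a torus of any dimension, with $\sum_j|\nu_j|\leq M'$ for all its frequencies. For the normalized measure and $2\leq p<\infty$,
\[
\nrm{f}_{L^p}\leq(p-1)^{M'/2}\nrm{f}_{L^2}.
\]
\end{lm}

\begin{proof}
By Weissler's theorem \cite{Wei80}, the Poisson operator $\ee^{\ii n\vartheta}\mapsto r^{|n|}\ee^{\ii n\vartheta}$ is a contraction from $L^2(\T)$ to $L^p(\T)$ for $r=(p-1)^{-1/2}$. By Minkowski's integral inequality, its tensor powers are contractions as well. Apply the tensor power to $\sum_\nu r^{-\sum_j|\nu_j|}f_\nu\ee^{\ii\nu\cdot\vartheta}$, whose $L^2$ norm is at most $r^{-M'}\nrm{f}_{L^2}$.
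\end{proof}

\end{document}
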